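\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Infinitely many mobility edges for the one frequency discrete quasi-periodic Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral type of an analytic one frequency Schr\"odinger operator can change infinitely often. For a dense set of Diophantine frequencies we construct trigonometric polynomial potentials for which infinitely many intervals of purely absolutely continuous spectrum alternate with intervals of Anderson localization. Thus the finiteness of phase transitions, proved by Avila for typical analytic potentials, does not hold for all of them.
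\end{abstract}

\section{Introduction}
Zhang \cite{Z}, building on an example of Bjerkl\"ov \cite{Bj}, exhibited operators on $\ell^2(\Z)$ of the form
\begin{equation}\label{H}
(H_{v,\theta,\omega}u)_n=u_{n+1}+u_{n-1}+v(\theta+n\omega)u_n,
\end{equation}
with $v:\T\to\R$ analytic and $\omega$ irrational, whose spectrum is absolutely continuous in one interval and singular in another. We ask how often the two types can alternate, and show that they can do so infinitely often.

Let $\Sigma$ be the spectrum of (\ref{H}), which does not depend on $\theta$. For an analytic cocycle $A:\T\to SL(2,\R)$ over $\omega$, put $A^{(n)}(\theta)=A(\theta+(n-1)\omega)\cdots A(\theta)$ and
$$L(A,\varepsilon)=\lim_{n\to\infty}\frac1n\int_\T\log\|A^{(n)}(\theta+i\varepsilon)\|\,d\theta .$$
The \emph{acceleration} is $\frac1{2\pi}\partial_\varepsilon L(A,0+)$. The cocycle of (\ref{H}) at energy $E$ is $S(E-v)$, where $S(w)=\left(\begin{smallmatrix}w&-1\\1&0\end{smallmatrix}\right)$. For it we write $L(E,\varepsilon)$ and $L(E)=L(E,0)$. Following \cite{A2}, an energy $E\in\Sigma$ is \emph{supercritical} if $L(E)>0$, \emph{subcritical} if $L(E,\varepsilon)=0$ for all small $\varepsilon$, and \emph{critical} otherwise.

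We call $\omega$ Diophantine if $\dist(n\omega,\Z)\ge cn^{-C}$ for some $c,C>0$ and all $n\ge1$. We put $\beta(\omega)=\limsup_n-\frac1n\log\dist(n\omega,\Z)$.

\begin{thm}\label{main}
There is an absolute constant $\mu$ with the following property. Let $\omega$ be irrational, and suppose that
\begin{equation}\label{approx}
|\omega-p/q|<q^{-\mu}\quad\text{for infinitely many reduced fractions }p/q .
\end{equation}
Then there are an analytic potential $v$, a critical energy $x$, and disjoint open intervals $I_1,I_2,\dots$ that meet $\Sigma$ and converge monotonically to $x$, such that $\Sigma\cap I_n$ is subcritical for odd $n$ and supercritical for even $n$. If $\beta(\omega)=0$, then $v$ can be taken to be a trigonometric polynomial. Moreover:
\begin{description}
\item[(a)] for a.e.\ $\theta$, the spectrum is purely absolutely continuous in every $I_{2n-1}$;
\item[(b)] if $\omega$ is Diophantine, then for a.e.\ $\theta$ the spectrum is pure point in every $I_{2n}$, with exponentially decaying eigenfunctions;
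\item[(c)] if $\beta(\omega)>0$, then for all $\theta$ the spectrum is purely singular continuous in every $I_{2n}$.
\end{description}
\end{thm}

\begin{rmk}
The frequencies (\ref{approx}) form a dense $G_\delta$ set. By the Jarn\'\i k--Besicovitch theorem, the Diophantine ones among them have Hausdorff dimension $2/\mu$ in every interval. The set has measure zero, and we do not settle the question for a.e.\ $\omega$. However, subcritical and supercritical spectrum persist under small changes of the frequency \cite{A2}. So the same $v$ has as many alternations as we wish at every irrational frequency close enough to $\omega$. In particular their number cannot be bounded in terms of the degree of $v$.
\end{rmk}

\begin{rmk}
The acceleration at $x$ is $2$, which is the least possible. Indeed, alternations can accumulate only at a critical energy. If its acceleration is $1$, then for small fixed $\varepsilon>0$ the function $L(E,\varepsilon)-2\pi\varepsilon$ is analytic in $E$ nearby \cite{A2}. It is negative at subcritical and positive at supercritical energies, so there are only finitely many alternations.
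\end{rmk}

The closest earlier work is that of Avila \cite{A2}. He proved that a typical analytic potential has no critical energies, and hence finitely many alternations. For each $n$ he also found a perturbation of the critical almost Mathieu operator with at least $n$ alternations. We count each alternation as a mobility edge, although it may take place across a gap. Coexistence of two spectral types was proved by Bourgain \cite{Bo} for two frequencies, by Fedotov and Klopp \cite{FK} in the continuum, and for (\ref{H}) in \cite{Z,BK}. Mobility edges are located exactly for several models in \cite{W}. We know of no earlier analytic example with infinitely many. The passage from the two regimes to the spectral types in (a) and (b) rests on theorems of Avila \cite{A1,A3} and of Ge and Jitomirskaya \cite{GJ}.

The proof goes as follows. At the energy $x$ our cocycle is conjugate to a doubled critical almost Mathieu cocycle. Moving the energy to $x+t$ changes the effective coupling and breaks the doubling symmetry. Which effect wins at the scale of an approximant $p/q$ depends on the position of $x$ in a band of the periodic operator. In the outer part of the band the symmetry breaking wins, and $L(x+t)>0$ (Section 3). Near the center the decrease of the coupling wins, and there is subcritical spectrum (Section 4). In Section 2 we choose $x$ so that each position occurs infinitely often. The potential is constructed in Section 5.

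\section{The critical cocycle near a rational frequency}
We use the following facts from \cite{A2,BJ}, for irrational frequencies.
\begin{itemize}
\item $L(A,\varepsilon)$ is continuous in $A$ and invariant under conjugacies $A\mapsto B(\cdot+\omega)^{-1}AB$ analytic up to height $\varepsilon$. In $\varepsilon$ it is even, convex and piecewise affine, with slopes in $2\pi\Z$.
\item If $L(A,\varepsilon)>0$, then $A$ is uniformly hyperbolic on the line $\Im\theta=\varepsilon$ if and only if $L(A,\cdot)$ is affine near $\varepsilon$. Hence an energy in $\Sigma$ with zero acceleration is subcritical.
\item Let $C_x(\varphi)=S(x-2\cos2\pi\varphi)$ be the critical almost Mathieu cocycle over $\alpha$, and $\Sigma_\alpha$ the corresponding spectrum. For $x\in\Sigma_\alpha$ one has $L(C_x,\varepsilon)=2\pi|\varepsilon|$.
\end{itemize}

Fix $\omega$ satisfying (\ref{approx}). We choose an infinite sequence of the fractions $p/q$, and a cocycle $A$ over $\omega$, as follows.
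\begin{description}
\item[Case I.] Infinitely many $q$ are even. Keep those fractions, and put
$$\alpha=2\omega,\quad\alpha_0=2p/q,\quad r=q/2,\quad\varphi=2\theta,\quad A(\theta)=C_x(2\theta).$$
\item[Case II.] Only finitely many $q$ are even. Replacing $\omega$ by $\omega+1$ if necessary, infinitely many fractions have $q$ odd and $p$ even. Keep those, and put
$$\alpha=\omega/2,\quad\alpha_0=p/(2q),\quad r=q,\quad\varphi=\theta,\quad A(\theta)=C_x(\theta+\alpha)C_x(\theta).$$
\end{description}
In both cases $\alpha_0$ has reduced denominator $r$, and $q$ steps of $A$ are $2r$ steps of $C_x$. Put
$$s=q\theta=r\varphi,\qquad h=r^2(\alpha-\alpha_0),\qquad \delta=|h|<q^{2-\mu}.$$
Then $r$ steps of $C_x$ move $s$ by $h$ modulo $r$, and $q$ steps of $A$ move $s$ by $2h$ modulo $q$.

All estimates are for large $q$ in our sequence. We write $X=O_*(Y)$ if $\|X\|\le Cq^k|Y|$, with $k$ an absolute constant and $C$ independent of $q$. Only finitely many exponents $k$ occur, and they do not depend on $\mu$. \emph{We fix $\mu$ so large that all these factors $Cq^k$ are eventually less than $\delta^{-1/1000}$.}

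Let $M(s)=C_x(\varphi+(r-1)\alpha_0)\cdots C_x(\varphi)$. Chambers' formula reads
\begin{equation}\label{ch}
\tau(s):=\tr M(s)=\Delta(x)-2\cos2\pi s,
\end{equation}
where $\Delta$ is a monic polynomial of degree $r$. Its zeros are real and simple, and its critical values have modulus at least $4$.

If the $n$-th factor of $M$ is multiplied on the right by $I+tP_n$, with $\tr P_n=0$, the derivative of the trace at $t=0$ is
\begin{equation}\label{var}
\sum_{n=0}^{r-1}\tr(M_nP_n)=(\xi-\xi^{-1})\sum_{n=0}^{r-1}\tr(\Pi_nP_n).
\end{equation}
Here $M_n$ is the monodromy starting at site $n$. In the second expression its eigenvalues $\xi^{\pm1}$ are assumed distinct, and $\Pi_n$ is the eigenprojection for $\xi$. Note that
$$S(w+t)=S(w)(I+tN),\qquad N=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.$$
Let $\psi^\pm$ be the Bloch solutions with multipliers $\xi^{\pm1}$, normalized by $\psi^+_n\psi^-_{n-1}-\psi^+_{n-1}\psi^-_n=1$. Then $\tr(\Pi_nN)=\psi_n^+\psi_n^-$.

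\begin{lem}\label{norm}
Let $x$ be real, with $|\Delta(x)|\le7/2$ and $|\Delta'(x)|\le r^3$. Then every product of at most $2r$ consecutive matrices $C_x(\varphi+n\alpha_0)$ is $O(r^3)$ for $|\Im s|\le2$.
\end{lem}
\begin{proof}
The interval $\mathcal I=[\Delta-\frac74,\Delta+\frac74]\cap[-2,2]$ has length at least $1/4$. If $2\cos2\pi s\in\mathcal I$, then $s$ is real and $|\tau|\le7/4$, so we can arrange $|\psi_n^+|=|\psi_n^-|$. The numbers $\psi_n^+\psi_n^-$ all have the same argument. Hence (\ref{var}) gives $|\psi^\pm_n|^2\le C|\Delta'|$, and every entry $f$ of the product is $O(r^3)$ at these $s$.

Now $f$ is a Laurent polynomial of degree at most $2r$ in $z=e^{2\pi i\varphi}$. Let $\mathcal G_{\mathcal I}$ be the Green function of $\C\setminus\mathcal I$. The maximum principle for $\log|f|-2\mathcal G_{\mathcal I}(z^r+z^{-r})$ gives the claim.
\end{proof}

For such $x$ we will use the following consequence without comment. If each factor is changed by $O(\epsilon)$, where $\epsilon\le\delta^{1/20}$, then the product changes by $O_*(\epsilon)$, and it equals its first order expansion up to $O_*(\epsilon^2)$. In particular, replacing $\alpha_0$ by $\alpha$ costs $O_*(\delta)$.

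\begin{lem}\label{weyl}
Consider a real cocycle that is conjugate to a Schr\"odinger cocycle at energy $E$, by a conjugacy bounded independently of $q$. Let $T_0,T_1,\dots$ be its products over consecutive blocks of length at most $q$. Suppose that partial products within blocks are $O_*(1)$, that $T_{j+1}-T_j=O_*(\delta)$, and that $|\tr T_0|\le7/4$. Then $E$ is within $O_*(\delta)$ of the spectrum.
\end{lem}
\begin{proof}
Let $n_0=\lfloor\delta^{-1}q^{-k}\rfloor$, with $k$ a large absolute constant. For $j\le n_0$ we have $|\tr T_j|\le15/8$. So $T_j=B_jR_jB_j^{-1}$, with $R_j$ a rotation, $B_j=O_*(1)$ and $B_{j+1}^{-1}B_j=I+O_*(\delta)$. Hence $T_j\cdots T_0=O_*(1)$. A normalized solution $u$ therefore satisfies $\|(u_n,u_{n-1})\|^{\pm1}=O_*(1)$ on an interval of length $n_0$. If $\chi$ is a tent function on this interval, then $\|(H-E)\chi u\|=O_*(1/n_0)\|\chi u\|$.
\end{proof}

Suppose that $|\Delta'(x)|<r^3$. We say that $q$ is \emph{outer} for $x$ if $|\Delta(x)-3|<1/10$, and \emph{$\pm$central} for $x$ if
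$$\delta^{3/5}<\pm\Delta(x)\sgn\Delta'(x)<2\delta^{3/5}.$$

\begin{prop}\label{choice}
There is $x\in\Sigma_\alpha$, with $x>2$, for which each of these three types occurs for infinitely many $q$.
\end{prop}
\begin{proof}
We first localize the sum rule of Last and Wilkinson \cite{LW}, using the chiral gauge (see \cite{K,BJK}). Let $U,V$ be unitaries on $\C^r$ with $UV=e^{2\pi i\alpha_0}VU$. Then $U^r$ and $V^r$ are scalars, and (\ref{ch}) gives
$$\det(x-U-U^*-V-V^*)=\Delta(x)-2\Re(U^r+V^r).$$
Take $V$ to be the cyclic shift and $U=-\diag(e^{2\pi in\alpha_0})V$. Then $U^r+V^r=0$. So $\Delta$ is the characteristic polynomial of the Jacobi matrix $\mathcal J_r$ with zero diagonal and off-diagonal entries $b_n=2|\sin\pi n\alpha_0|$, $0<n<r$. Since $b_n=b_{r-n}$ and $\prod b_n=r$, the spectral measure of the first basis vector gives mass $r/|\Delta'(E)|$ to each zero $E$ of $\Delta$. In particular $|\Delta'(E)|\ge r$.

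These measures converge weakly to the spectral measure $\nu$ of the half-line matrix with entries $2|\sin\pi n\alpha|$. The whole-line matrix with the same entries is a right limit of it. The latter is unitarily equivalent to some $U+U^*+V+V^*$ with $UV=e^{2\pi i\alpha}VU$. Its spectrum is $\Sigma_\alpha$, because the irrational rotation algebra is simple. Thus $\operatorname{supp}\nu\supset\Sigma_\alpha$. It follows that every open interval meeting $\Sigma_\alpha$ contains, for all large $q$, a zero $E$ of $\Delta$ with $r\le|\Delta'(E)|\le Cr^2$.

The branch of $\Delta^{-1}$ taking $0$ to $E$ is univalent in the disc $|c|<4$. By Koebe's theorem, $|\Delta'|$ is comparable to $|\Delta'(E)|$ on the image of $|c|\le15/4$, and this image has diameter $O(1/r)$. For real $|c|\le7/2$, Lemmas \ref{norm} and \ref{weyl} show that $\Delta^{-1}(c)$ is within $O_*(\delta)$ of $\Sigma_\alpha$.

Now take $c=3$ or $c=\pm\frac32\delta^{3/5}$. We see that, for each type and each $q_0$, the points $x$ for which some $q>q_0$ has that type form a dense open subset of $\Sigma_\alpha$. Also $\max\Sigma_\alpha>2$, since at phase zero the operator has a diagonal entry equal to $2$ whose basis vector is not an eigenvector. Baire's theorem completes the proof.
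\end{proof}

We fix this $x$ from now on, and write $\Delta,\Delta'$ for the values at $x$. We have $L(A,\varepsilon)=4\pi|\varepsilon|$, so $A$ is uniformly hyperbolic on every line $\Im\theta=\varepsilon>0$. Let $\Pi(\theta)$ be the projection onto the unstable direction along the stable one. It is holomorphic in $\zeta=e^{2\pi i\theta}$ for $0<|\zeta|<1$. At $\zeta=0$ the matrix $\zeta^2A$ equals $\diag(c,0)$ with $|c|=1$. So $\Pi$ extends holomorphically to $\zeta=0$, with value $\diag(1,0)$.

Consider an analytic family of real cocycles
\begin{equation}\label{fam}
A_t=A\,(I+tP+O(t^2)),\qquad P:\T\to sl(2,\R),
\end{equation}
defined on a neighborhood of a strip $|\Im\theta|\le\varepsilon_0$. For small $t$ it is uniformly hyperbolic at height $\varepsilon_0$, with slope $4\pi$ there. Hence
\begin{equation}\label{slope}
L(A_t,\varepsilon)\le L(A_t,0)+4\pi\varepsilon,\qquad 0\le\varepsilon\le\varepsilon_0,
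\end{equation}
and
\begin{equation}\label{lam}
\lambda(P):=\partial_tL(A_t,\varepsilon_0)|_{t=0}=\Re\int_\T\tr(\Pi P)(\theta+i\varepsilon_0)\,d\theta .
\end{equation}
The integral does not depend on $\varepsilon_0$, and $\lambda(\diag(1,-1))=1$.

\section{Positive Lyapunov exponent in the outer part of a band}
Let $q$ be outer. Then $\tau$ vanishes at $s_*=i\eta_*$, where $\eta_*>0$ and $2\cosh2\pi\eta_*=\Delta$. The matrix $M(s_*)$ has eigenvalues $\pm i$. We take the normalized Bloch solutions $\psi^\pm$ at $s_*$ to be $O_*(1)$, and put $y^\pm=(\psi_0^\pm,\psi_{-1}^\pm)$.

Let $A_\circ$ be the cocycle $A$ with $\omega,\alpha$ replaced by $p/q,\alpha_0$, and set
$$X(s)=\sum_{n=0}^{q-1}A_\circ^{(n)}(\theta)^{-1}P(\theta+np/q)A_\circ^{(n)}(\theta).$$
We identify a traceless matrix $Z$ with the quadratic form $Z[y]=\det(Zy,y)$. Thus $N[y]=y_1^2$, and $(B^{-1}ZB)[y]=Z[By]$ if $\det B=1$. In the basis $y^\pm$,
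\begin{equation}\label{amp}
X(s_*)=\begin{pmatrix}b&a_-\\-a_+&-b\end{pmatrix},\qquad a_\pm=a_\pm(P)=X(s_*)[y^\pm].
\end{equation}
The linear functionals $a_\pm$ measure the symmetry breaking. The key point is that they are nondegenerate on a space that does not depend on $q$. Let $\mathcal V$ be the space of $sl(2,\R)$-valued trigonometric polynomials of degree at most $5$.

\begin{lem}\label{nondeg}
The quadratic form $\Im(a_+a_-)$ on $\mathcal V$ has norm at least $cr$, with $c>0$ independent of $q$. Consequently, for every analytic $P_0$ and a.e.\ $P\in P_0+\mathcal V$, there are infinitely many outer $q$ with
\begin{equation}\label{gen}
|\Im(a_+(P)a_-(P))|\ge1.
\end{equation}
\end{lem}
\begin{proof}
Let $\psi$ be a Bloch solution with multiplier $i$ or $-i$ at a zero $s=q\theta$ of $\tau$. Let $a$ be its functional, defined as in (\ref{amp}). Put
$$z_n=e^{2\pi i(\varphi+n\alpha_0)},\quad w_n=x-z_n-z_n^{-1},\quad g_n=\psi_n^2,\quad \ell_n=\psi_n(\psi_{n+1}-\psi_{n-1}).$$
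The equation $\psi_{n+1}+\psi_{n-1}=w_n\psi_n$ gives $\ell_n=w_n\psi_n^2-2\psi_n\psi_{n-1}$ and
\begin{equation}\label{sq}
g_{n+1}-g_{n-1}=w_n\ell_n,\qquad \ell_n+\ell_{n+1}=w_{n+1}g_{n+1}-w_ng_n .
\end{equation}
Let $\chi_n=e^{2\pi i(\theta+np/q)}$ in Case I, and $\chi_n=(-1)^n$ in Case II. The sequences $g,\ell,\chi$ all change sign under $n\mapsto n+r$. Take a second such solution $\psi'$, at a zero $s'$, and mark its data by primes. Define
\begin{align*}
G_j&=\sum_{n\bmod r}\chi_nz_n^jg_n,&\Lambda_j&=\sum_{n\bmod r}\chi_nz_n^j\ell_n,\\
G'_j&=\sum_{n\bmod r}(\chi'_n)^{-1}(z'_n)^{-j}g'_n,&\Lambda'_j&=-\sum_{n\bmod r}(\chi'_n)^{-1}(z'_n)^{-j}\ell'_n .
\end{align*}
Write $(WG)_j=xG_j-G_{j+1}-G_{j-1}$ and $\kappa_j=e^{2\pi ij\alpha_0}\chi_1/\chi_0$. By (\ref{sq}), both pairs solve
$$(W\Lambda)_j=(\kappa_j^{-1}-\kappa_j)G_j,\qquad(1+\kappa_j)\Lambda_j=(1-\kappa_j)(WG)_j .$$
Hence $G_j'(W\Lambda)_j=G_j(W\Lambda')_j$ and $\Lambda_j'(WG)_j=\Lambda_j(WG')_j$. Adding these identities shows that
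$$\Omega=G'_j\Lambda_{j+1}-G'_{j+1}\Lambda_j+\Lambda'_jG_{j+1}-\Lambda'_{j+1}G_j$$
does not depend on $j$.

The eight numbers that occur for $j=0$ are values of $a$ and $a'$ on fixed elements of $\mathcal V\otimes\C$. Indeed, in Case I they are obtained, up to a factor $\pm2$, from the forms $y_1^2$ and $(x-2\cos2\pi\varphi)y_1^2-2y_1y_2$ multiplied by $e^{\pm2\pi i\theta}$ or $e^{\pm6\pi i\theta}$. In Case II the multipliers are $1$ and $e^{\pm2\pi i\theta}$, since for odd $r$ the sum over even $n$ modulo $2r$ equals the alternating sum modulo $r$. So $\Omega=\Omega(a,a')$ is a bilinear form on the dual of $\mathcal V\otimes\C$ that does not depend on $q$.

The shift $j\mapsto j+r$ multiplies $\Omega$ by $e^{2\pi i(s-s')}$. The conjugate functionals $\bar a_\pm$ belong to the zero $\bar s_*$. Therefore $\Omega(a_+,\bar a_\pm)=0$. If $s=s'$, averaging over $j$ modulo $r$ gives
$$\Omega=\sum_{n\bmod r}(z_n-z_n^{-1})(g_n'\ell_n-\ell_n'g_n).$$
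So $\Omega(a_+,a_+)=0$. For $\psi=\psi^+$ and $\psi'=\psi^-$, the last bracket equals $2\psi_n^+\psi_n^-$. Then (\ref{var}) gives
$$\Omega(a_+,a_-)=\frac1{2\pi}\partial_\varphi\tau=2r\sin2\pi s_*,\qquad|\Omega(a_+,a_-)|=r\sqrt{\Delta^2-4}\ge2r.$$

The symmetric tensor of the form $4i\Im(a_+a_-)$ is
$$a_+\otimes a_-+a_-\otimes a_+-\bar a_+\otimes\bar a_--\bar a_-\otimes\bar a_+ .$$
Applying $\Omega(a_+,\cdot)$ to the first factor gives $\Omega(a_+,a_-)a_+$. Since $a_+\ne0$, the tensor has norm at least $cr$.

Finally, $\Im(a_+a_-)$ is a quadratic polynomial on $P_0+\mathcal V$ with this leading part. In any ball, (\ref{gen}) therefore fails on a set of measure $O(r^{-1/2})$. Fatou's lemma gives the last assertion.
\end{proof}

\begin{prop}\label{outer}
Suppose that the family (\ref{fam}) is conjugate to $S(x+t-v)$ by real conjugacies analytic in $(\theta,t)$. Let $q$ be large and outer, and assume (\ref{gen}). Then on each side of $x$ there is a supercritical energy within $3\delta^{1/10}$ of $x$.
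\end{prop}
\begin{proof}
Let $\delta^{1/10}\le|t|\le3\delta^{1/10}$. Put $\mathcal A(s)=A_t^{(q)}(s/q)$ and $T=\tr\mathcal A$. For $|\Im s|\le2$,
$$\mathcal A=M^2(I+tX)+O_*(t^2),\qquad M^2=\tau M-I,\qquad T+2=\det(\mathcal A+I).$$
Also $T$ differs by $O_*(\delta)$ from a $1$-periodic function, namely the trace at the rational frequency.

\emph{Step 1: a line on which $T$ avoids $[-2,2]$.} Put $u=s-s_*$ and $\tau_1=\tau'(s_*)=2\pi i\sqrt{\Delta^2-4}$. Then
$$\mathcal A+I=\tau_1uM(s_*)-tX(s_*)+O_*((|u|+|t|)^2).$$
By (\ref{amp}),
$$T+2=\tau_1^2(s-s_1)^2+t^2a_+a_-+O_*((|u|+|t|)^3),\qquad s_1=s_*-itb/\tau_1 .$$
Let $\eta=\Im s_1=\eta_*+O_*(t)$, and take $s=s_1+\sigma$ with $\sigma$ real. The first term on the right is then real. So for $|\sigma|\le|t|^{3/4}$ we get $|\Im T|\ge t^2/2$ from (\ref{gen}).

For $|t|^{3/4}\le|\sigma|\le1/2$ we use $T+2=\tau^2+O_*(|t\tau|+t^2)$, together with
$$\tau(s)=\Delta(1-\cos2\pi\sigma)+i\sqrt{\Delta^2-4}\,\sin2\pi\sigma+O_*(t).$$
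Here $|\tau|$ and $\dist(\tau,[-2,2])$ are both comparable to $|\sigma|$. Hence $\dist(\tau^2,[0,4])\ge c\sigma^2$, which dominates the error. Altogether,
\begin{equation}\label{avoid}
\dist(T(s),[-2,2])\ge t^2/3\qquad\text{for }\Im s=\eta .
\end{equation}

\emph{Step 2: growth on this line.} Let $\mathcal G(z)=\int_\T\log|z-2\cos2\pi u|\,du$. The eigenvalues of $\mathcal A$ have moduli $e^{\pm\mathcal G(T)}$. By (\ref{avoid}), $\mathcal G(T)\ge ct^2$ and $|T^2-4|\ge ct^2$. So the eigenprojections are $O_*(t^{-1})$, with derivatives $O_*(t^{-3})$.

The change from a unit eigenbasis at $s$ to a suitable one at $s+2h$ is therefore $I+O_*(\delta t^{-4})=I+o(t^2)$. In these bases the cone $|y_2|\le|y_1|$ is invariant, and in it $|y_1|$ is multiplied by $(1+o(1))e^{\mathcal G(T)}$ at each step. By equidistribution and the identity $\mathcal G(\tau^2-2)=2\mathcal G(\tau)$,
$$qL(A_t,\eta/q)\ge2\int_\T\mathcal G(\tau(\sigma+i\eta_*))\,d\sigma-o(1).$$
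By Fubini's theorem and Jensen's formula, the integral equals
$$\int_\T\max\{2\pi\eta_*,\ \mathcal G(\Delta-2\cos2\pi u)\}\,du .$$
Since $2\pi\eta_*=\mathcal G(\Delta)$, this exceeds $2\pi\eta_*$ by a fixed positive amount. Thus $qL(A_t,\eta/q)\ge4\pi\eta+c$, and (\ref{slope}) gives $L(x+t)\ge c/q$.

\emph{Step 3: spectrum.} There is a real $s$ with $\tau(s)=3/2$, and there $T=1/4+o(1)$. Lemma \ref{weyl} gives $\dist(x+t,\Sigma)=O_*(\delta)$. Taking $t=\pm2\delta^{1/10}$, we obtain points of $\Sigma$ to which Step 2 applies.
\end{proof}

\section{Subcritical spectrum near the center of a band}
\begin{prop}\label{central}
Suppose that $B(\cdot+\omega)^{-1}S(x-v)B=A$, with $B:\T\to SL(2,\R)$ analytic. Put $P=B^{-1}NB$, and assume that $\lambda=\lambda(P)\neq0$. Let $q$ be large and $\pm$central, where $\pm$ is the sign of $\lambda$. Then there is a subcritical energy $x+t$ with $t\lambda<0$ and $|t|\le3\delta^{3/5}$.
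\end{prop}
\begin{proof}
The conjugacy $B$ takes $S(x+t-v)$ to $A_t=A(I+tP)$. We will bound very long products of $A_t$ on the line $\Im s=\delta$. Let $|t|\le3\delta^{3/5}$.

Cut an iterate of $A_t$ into blocks of $r$ factors $C_x$. These blocks are $M^+(s)$, $M^-(s+h)$, $M^+(s+2h),\dots$. In Case I, $M^+(s)=A_t^{(r)}(\theta)$ and $M^-(s)=A_t^{(r)}(\theta+\frac12)$. In Case II, $M^+$ and $M^-$ have $I+tP$ inserted at the even and at the odd sites respectively.

Both blocks equal the same matrix $\widetilde M=M+O_*(\delta)$ at $t=0$. Write $M^\pm=\widetilde M(I+tX^\pm+O_*(t^2))$. Then
\begin{equation}\label{half}
M^\pm=F\,(I\pm tZ+O_*(t^2)),\qquad F=\widetilde Me^{t(X^++X^-)/2},\quad Z=\tfrac12(X^+-X^-).
\end{equation}
The functions $F$ and $Z$ are holomorphic and $O_*(1)$ for $|\Im s|\le2$, and real for real $s$.

\emph{Step 1: the trace of $F$.} Let $P^e(\varphi)$ be $\frac12(P(\theta)+P(\theta+\frac12))$ in Case I, and $\frac12P(\theta)$ in Case II. Then
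$$\tr F=\tau+td+O_*(\delta+t^2),$$
where $d(s)$ is (\ref{var}) with $P_n=P^e(\varphi+n\alpha_0)$. The function $d$ is $1$-periodic and holomorphic up to $|\Im s|=q\varepsilon_0$. On the real axis it is real and $O_*(1)$.

On the line $\Im\theta=\varepsilon_0$, the cocycle $C_x$ over $\alpha_0$ is uniformly hyperbolic, and its projections converge uniformly to $\Pi$ as $q\to\infty$. There $\xi=-e^{-2\pi is}(1+o(1))$, by (\ref{ch}). So on this line (\ref{var}) gives
$$d(s)=-\tfrac q2e^{-2\pi is}(\lambda_1+o(1)),\qquad\lambda_1=\int_\T\tr(\Pi P)(\theta+i\varepsilon_0)\,d\theta,\qquad\Re\lambda_1=\lambda .$$
Thus the Fourier coefficients of $d$ satisfy $d_{-1}=\bar d_1=-\frac q2(\lambda_1+o(1))$. The modes with $|j|\ge2$ contribute $o(1)$ for $|\Im s|\le1$.

Next we bound $d_0$. For a real elliptic matrix $R$, the sign of $\tr(RN)=-R_{12}$ is invariant under conjugation in $SL(2,\R)$. Each $P_n$ is a nonnegative combination of conjugates of $N$. So (\ref{var}) gives $d(s)\Delta'\ge0$ for all real $s$ with $|\tau(s)|<2$. The remaining $s\in[0,1]$ have measure $O(\delta^{3/10})$. Therefore
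$$d_0\sgn\Delta'\ge\int_0^1|d|-o(1)\ge|d_1|-o(1)\ge1 .$$

Put $t_0=-\Delta/d_0$. Then $t_0\lambda<0$, $|t_0|\le2\delta^{3/5}$ and $t_0^{-1}=O_*(\delta^{-3/5})$. For the rest of the proof let
\begin{equation}\label{range}
|t-t_0|\le\delta^{4/5}.
\end{equation}
Then $\Delta+td_0=o(t)$. Write $1-td_{-1}=(1-Y)e^{2\pi is_0}$, with $Y,s_0$ real and small. We obtain $Y=\frac q2|t\lambda|(1+o(1))$, and
\begin{equation}\label{trF}
\tr F=-2(1-Y)\cos2\pi(s-s_0)+o(Y),\qquad Y^{\pm1}=O_*(\delta^{\pm3/5}),
\end{equation}
for $|\Im s|\le1$.

\emph{Step 2: conjugating $F$ close to rotations.} We use the iteration known as the cheap trick \cite{AFK}. Let
$$\rho(s)=\big(Y+\sin^22\pi(\Re s-s_0)\big)^{1/2}.$$
We work in the strip $|\Im s|\le\delta^{0.31}$. Note that $O_*(\delta^{0.31})=o(\sqrt Y)$. By (\ref{trF}), the function $\gamma=(1-\frac14(\tr F)^2)^{1/2}$ is holomorphic in this strip and positive on the real axis. Moreover $\gamma(s)=\gamma(\Re s)(1+o(1))$, and $|\gamma|$ is comparable to $\rho$. Write
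$$F=\tfrac12(\tr F)I+\gamma J,\qquad J^2=-I,\qquad J=O_*(1/\rho).$$
Since $F(s)-F(\Re s)=o(\gamma)$, we have $J(s)=J(\Re s)+o(\|J(\Re s)\|)$.

For real $s$, $J$ is a complex structure on $\R^2$. Let $J_0$ be the rotation by $\pm\pi/2$ with the same orientation. Then $-JJ_0$ is positive definite for real $s$. Hence
$$B_1=\frac{I-JJ_0}{\sqrt{2-\tr(JJ_0)}}$$
is holomorphic in the strip, has determinant one, and satisfies $\|B_1\|^2=O_*(1/\rho)$. Also $B_1^{-1}FB_1=\frac12(\tr F)I+\gamma J_0$. By Cauchy's estimate, on the strip of half the width, $B_1(s+h)^{-1}F(s)B_1(s)$ differs from this rotation by
$$O_*(\delta\cdot\delta^{-0.31}Y^{-1/2})=O_*(\delta^{0.39}).$$

This error is $o(\sqrt Y)$, so the construction can be repeated. In general, an error $\epsilon=o(\sqrt Y)$ changes $\gamma$ by a factor $1+o(1)$. It gives $J=J_0+O(\epsilon/\sqrt Y)$ and a conjugacy $I+O(\epsilon/\sqrt Y)$. After halving the strip, the new error is $O_*(\delta^{0.39}\epsilon)$. Three steps give
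\begin{equation}\label{rot}
\mathbf B(s+h)^{-1}F(s)\mathbf B(s)=e^{k(s)J_0}+O_*(\delta^{1.17}),\qquad\|\mathbf B\|^2=O_*(1/\rho),
\end{equation}
for $|\Im s|\le\delta^{0.31}/8$. Here $k$ is holomorphic, bounded by an absolute constant, and real for real $s$.

Take any real $\sigma$. Put $\sigma_j=\sigma+jh$ and $u_j=\sigma_j+i\delta$ for $0\le j\le n:=2\lfloor\delta^{-1.01}\rfloor$. Since $k''=O(\delta^{-0.62})$,
$$\Im k(u_j)=\frac\delta h\big(k(\sigma_{j+1})-k(\sigma_j)\big)+O(\delta^{1.38}).$$
The main terms telescope. Hence all products of consecutive matrices $e^{k(u_j)J_0}$, $j\le n$, are uniformly bounded.

\emph{Step 3: the alternating term.} The traceless matrix
$$K=-\big(FZ-\tfrac12\tr(FZ)I\big)/\tr F$$
solves $F^{-1}KF+K=-Z$. This follows from the identity $KF+FK=(\tr F)K+\tr(KF)I$. Let $c_j=|\cos2\pi(\sigma_j-s_0)|$. Put $K_j=K(u_j)$ if $c_j\ge\sqrt\delta$, and $K_j=0$ otherwise. In the first case $|\tr F(u_j)|\ge c_j$, by (\ref{trF}). So $K_j=O_*(1/c_j)$ and $tK_j=o(1)$.

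Change coordinates at the $j$-th block by $e^{(-1)^jtK_j}$. By (\ref{half}), the block becomes $F(u_j)(I+e_j)$, where
$$e_j=\begin{cases}
O_*(|t|\delta c_j^{-2}+t^2c_j^{-1})&\text{if }c_j,c_{j+1}\ge\sqrt\delta,\\
O_*(t)&\text{if }c_j,c_{j+1}<\sqrt\delta,\\
O_*(t\delta^{-1/2})&\text{otherwise.}
\end{cases}$$
In the first line we used $e^{-a+b}e^a=I+b+O(\|a\|\|b\|+\|b\|^2)$ for small matrices $a,b$.

Among $\lceil1/\delta\rceil$ consecutive indices, the second case occurs $O(\delta^{-1/2})$ times and the third $O(1)$ times. Also $\rho$ is comparable to $1$ wherever $c_j$ is small. Over such a range of indices, therefore,
$$\sum_j\frac{\|e_j\|}{\rho(u_j)}=O_*\big(|t|\delta^{-1/2}+t^2\delta^{-1}\log\delta^{-1}\big)=O_*(\delta^{0.1}).$$
Consequently $\sum_{j<n}\|\mathbf B(u_j)^{-1}e_j\mathbf B(u_j)\|=O_*(\delta^{0.09})$. The errors in (\ref{rot}) sum to $O_*(\delta^{0.16})$. By Step 2, the product of the $n$ blocks is $O_*(Y^{-1/2})$, which is at most $1/\delta$. This holds uniformly in $\sigma$.

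\emph{Step 4: conclusion.} The $n$ blocks are $nq/2$ steps of $A_t$. By subadditivity,
$$L(A_t,\delta/q)\le\frac{2\log\delta^{-1}}{nq}=o(\delta/q).$$
Positive acceleration would force $L(A_t,\delta/q)\ge2\pi\delta/q$. So the acceleration is zero throughout (\ref{range}). Also $L(x+t_0)\le\delta$. The Combes--Thomas bound $L(E)\ge\log(1+\frac12\dist(E,\Sigma))$ then gives a point of $\Sigma$ within $O(\delta)$ of $x+t_0$. This point lies in the range (\ref{range}), so it is subcritical.
\end{proof}

\section{The potential and its spectral types}
It remains to realize a typical direction $P$ by a change of energy.

\begin{prop}\label{real}
There are an analytic $P_0$ and a ball $\mathcal U\subset\mathcal V$ about $0$ with the following property. For every $P\in P_0+\mathcal U$ there are an analytic potential $v$ and real conjugacies $B_t$, analytic in $(\theta,t)$, such that
$$B_t(\cdot+\omega)^{-1}S(x+t-v)B_t=A\,(I+tP+O(t^2)).$$
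If $\beta(\omega)=0$, then $v$ can be taken to be a trigonometric polynomial.
\end{prop}

At a single energy, the conversion of nearby cocycles to Schr\"odinger form goes back to \cite{AJ}. Here we must also prescribe the derivative in the energy.

First we show that $A$ is conjugate to some $S(x-v_0)$. In Case I take $v_0=2\cos4\pi\theta$. In Case II the function $w=x-2\cos2\pi\theta$ is positive, because $x>2$. Since (\ref{approx}) has only finitely many solutions with $q$ even, $|1+e^{2\pi ij\omega}|\ge c|j|^{-\mu}$ for $j\ne0$. Taking logarithms and using Fourier series, we find an analytic $f>0$ with $f(\theta)f(\theta+\omega)=w(\theta+\alpha)$.

Let $\psi$ solve the almost Mathieu equation at phase $\theta$. Eliminating the odd sites shows that $u_n=\psi_{2n}/f(\theta+n\omega)$ solves $H_{v_0,\theta,\omega}u=xu$, where
$$x-v_0(\theta)=f(\theta)^2\Big(w(\theta)-\frac1{w(\theta+\alpha)}-\frac1{w(\theta-\alpha)}\Big).$$
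The map $(\psi_0,\psi_{-1})\mapsto(u_0,u_{-1})$ is analytic in $\theta$ and has determinant one. In both cases we call the resulting conjugacy $B_*$, and put $P_0=B_*^{-1}NB_*$.

Write $S_t=S(x+t-v_0)$. We regard $N_n=(S_t^{(n)})^{-1}NS_t^{(n)}$, taken modulo $t^2$, as a function on $\T$ with values in the six-dimensional space $\mathfrak g=sl(2,\R[t]/(t^2))$.

\begin{lem}\label{span}
There is $n_0$ such that $N_0(\theta),\dots,N_{n_0}(\theta)$ span $\mathfrak g$ for every $\theta\in\T$.
\end{lem}
\begin{proof}
It suffices to show that the $N_n$ span over the field of real meromorphic functions on $\T$. Indeed, finitely many of them then span outside a finite set. Every orbit leaves this set in bounded time, and $N_{n+m}(\theta)$ is the conjugate of $N_n(\theta+m\omega)$ by $S_t^{(m)}(\theta)$.

Let $b_n(t)$ be the first row of $S_t^{(n)}$, so that $N_n[y]=(b_ny)^2$. A functional annihilating all $N_n$ is given by two symmetric matrices $Q,Q'$ such that
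$$g_n(t)=b_n(Q+tQ')b_n^T\quad\text{satisfies}\quad\dot g_n=0\quad(n\ge0).$$
The dot denotes the derivative at $t=0$. Put $k_n(t)=2b_n(Q+tQ')b_{n+1}^T$ and $w_n=x-v_0(\theta+n\omega)$. The function $v_0$ is not constant, since the acceleration is $2$, so $w_n\not\equiv0$. From $b_{n+1}+b_{n-1}=(w_n+t)b_n$ we get
$$k_n+k_{n-1}=2(w_n+t)g_n,\qquad g_{n+1}-g_{n-1}=(w_n+t)^2g_n-(w_n+t)k_{n-1}.$$
Differentiating gives $w_n\dot k_{n-1}=k_n$ and $w_n\dot k_n=k_{n-1}$ for $n\ge1$. Hence $w_1k_2=w_2k_0$ at $t=0$, that is,
$$2w_1w_2(g_2-g_1)+(w_2-w_1)k_1=0 .$$
As $g_1,g_2,k_1$ are coordinates of $Q$, this is a nontrivial linear condition on $Q$. If $Q=0$, then $Q'$ vanishes on the pairwise independent vectors $b_0,b_1,b_2$, so $Q'=0$.

Suppose that the annihilator is nonzero. Its components $Q$ then form a space of dimension $1$ or $2$, invariant under the action $Q\mapsto S_0QS_0^T$ over the rotation. This space, or its orthogonal complement for the form $\det$, gives an invariant analytic field of lines $\R Q(\theta)$ on $\T$. By minimality, $\det Q$ vanishes everywhere or nowhere.

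If $\det Q>0$, then $S_0$ is analytically conjugate to a cocycle of rotations. Its degree is zero, since $S_0$ is homotopic to a constant. If $\det Q\le0$, then on a finite cover $S_0^{(2)}$ preserves a real analytic line field, so it is conjugate to a real triangular cocycle. In either case $L(S_0,\varepsilon)$ is constant for small $\varepsilon$. This contradicts $L(A,\varepsilon)=4\pi|\varepsilon|$.
\end{proof}

Fix a small $\varepsilon>0$. Let $\mathcal W$ be the Banach algebra of real functions on $\T$ with norm $\sum_j|\hat f_j|e^{2\pi\varepsilon|j|}$, and let $\mathcal C=SL(2,\mathcal W)$. The next lemma is needed only to obtain trigonometric polynomials. Its proof is a gluing argument of the kind used by Birkhoff for $q$-difference equations.

\begin{lem}\label{retr}
Let $\beta(\omega)=0$. There is an analytic map $\Phi$, from a neighborhood of $A$ in $\mathcal C$ to the trigonometric polynomials of degree at most $2$ in $\mathcal C$, such that $\Phi(A)=A$ and $\Phi\circ\Phi=\Phi$ near $A$. Moreover $A'$ is conjugate to $\Phi(A')$ on $|\Im\theta|\le\varepsilon':=3\varepsilon/4$, by a real conjugacy depending analytically on $A'$.
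\end{lem}
\begin{proof}
Call a function on the circle $\Im\theta=\varepsilon'$ \emph{one-sided} if it has no negative Fourier modes, that is, if it extends holomorphically to the enclosed disc in $\zeta=e^{2\pi i\theta}$. Since $\Pi$ is holomorphic in $|\zeta|<1$, there are holomorphic $D$ and $m$ in that disc, with $\det D=1$, such that
\begin{equation}\label{diag}
D(\cdot+\omega)^{-1}AD=\diag(\zeta^{-2}e^m,\zeta^2e^{-m}).
\end{equation}
Hyperbolic splittings persist. So for $A'$ near $A$ we have (\ref{diag}) on the annulus $\varepsilon/2\le\Im\theta\le\varepsilon$, with data $D',m'$ close to $D,m$ and analytic in $A'$. Multiplying $D'$ on the right by $\diag(e^u,e^{-u})$ adds $u-u(\cdot+\omega)$ to $m'$. Since $\beta(\omega)=0$, we can remove the negative modes of $m'$ in this way. The function $u$ is small in the Wiener norm of the circle $\Im\theta=\varepsilon'$. From now on $m'$ is one-sided.

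On this circle we factor
$$D'D^{-1}=e^Xe^R .$$
Here $R$ is traceless and one-sided. The function $X$ is traceless, holomorphic in $|\Im\theta|<\varepsilon'$, real on $\T$, and of mean zero. The linearization $(X,R)\mapsto X+R$ is an isomorphism in the Wiener norm, since the negative modes determine $X$. So the factorization exists, is unique among small $X,R$, and is analytic in $A'$.

Put $\Phi(A')=e^{-X(\cdot+\omega)}A'e^X$. On the circle, the one-sided matrix $e^RD$ conjugates it to $\diag(\zeta^{-2}e^{m'},\zeta^2e^{-m'})$. So $\Phi(A')$ extends to the disc, with a pole of order at most $2$ at $\zeta=0$. As it is real on $\T$, it is a trigonometric polynomial of degree at most $2$.

Suppose that $A'$ is itself such a polynomial. Then $\zeta^2A'$ is close to $\zeta^2A$ on the whole disc, where the latter has a dominated splitting. So (\ref{diag}) holds for $A'$ with one-sided data $D'',m''$ close to $D,m$. We have $D'=D''\diag(e^u,e^{-u})$ for some small $u$, and $u-u(\cdot+\omega)=m'-m''$ is one-sided. Hence $u$ and $D'$ are one-sided. Uniqueness gives $X=0$, so $\Phi(A')=A'$.
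\end{proof}

\begin{proof}[Proof of Proposition \ref{real}]
Identify the tangent bundle $T\mathcal C$ with families modulo $t^2$. Consider
$$\Psi:\mathcal W\times T\mathcal C\to T\mathcal C,\qquad\Psi(v,B_t)=B_t(\cdot+\omega)^{-1}S(x+t-v)B_t .$$
It takes $(v_0,B_*)$ to $A(I+tP_0)$. Up to the fixed conjugacy $B_*$ and a left translation, its derivative there is
$$(u,X)\mapsto-uN+X-S_t^{-1}X(\cdot+\omega)S_t ,\qquad u\in\mathcal W,\quad X\in\mathfrak g\otimes\mathcal W.$$
By Lemma \ref{span}, if $\varepsilon$ is small, every element of $\mathfrak g\otimes\mathcal W$ can be written as $\sum_{n\le n_0}y_nN_n$, with $y_n\in\mathcal W$ depending on it boundedly and linearly. The choice $X=y(\cdot-\omega)N_{n-1}$ shows that $y(\cdot-\omega)N_{n-1}-yN_n$ lies in the range. So does $yN_0$. Hence the derivative has a bounded right inverse.

By the implicit function theorem, for $P$ near $P_0$ we have $A(I+tP)=\Psi(v,B_t)$ at a point where $\Psi$ is a submersion. This proves the first assertion.

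Now let $\beta(\omega)=0$. An idempotent map is locally a linear projection \cite{Ca}. Indeed, in a chart centered at $A$, with $\pi=d\Phi(A)$, the local diffeomorphism $\pi\Phi+(1-\pi)(\mathrm{id}-\Phi)$ conjugates $\Phi$ to $\pi$. So $\Phi$ is a submersion onto a finite-dimensional manifold $\mathcal N$, and $T\Phi\circ\Psi$ is a submersion into $T\mathcal N$ at $(v,B_t)$.

By density, we can choose finitely many tangent directions at $(v,B_t)$ whose images span and whose $v$-components are trigonometric polynomials. Replace $v$ by a high Fourier truncation. Then restore the value of $T\Phi\circ\Psi$ by a small correction along these directions. For the resulting trigonometric polynomial $\tilde v$, Lemma \ref{retr} shows that $S(x+t-\tilde v)$ and $A(I+tP)$ are conjugate to the same family modulo $t^2$. So they are conjugate to each other modulo $t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
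The functional $\lambda$ is not zero on $\mathcal V$. By Lemma \ref{nondeg} we can choose $P\in P_0+\mathcal U$ such that $\lambda(P)\ne0$ and (\ref{gen}) holds for infinitely many outer $q$. Take $v$ and $B_t$ from Proposition \ref{real}. The cocycle at $x$ is conjugate to $A$, so $x$ is critical with acceleration $2$.

By conjugacy invariance in (\ref{lam}), $\lambda(B_0^{-1}NB_0)=\lambda(P)$. Propositions \ref{choice} and \ref{central} give subcritical energies $x+t\to x$ with $t\lambda(P)<0$. Proposition \ref{outer} gives supercritical energies converging to $x$ from the same side. Select a strictly monotone sequence that alternates between the two kinds. Each kind is relatively open in $\Sigma$, so small intervals about these energies serve as the $I_n$.

For (a), subcritical cocycles are almost reducible at every irrational frequency, and for a.e.\ $\theta$ the spectral measures are absolutely continuous on the almost reducible energies \cite{A1,A3} (see also \cite[Section 3]{Z}).

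For (b), Theorem 1.1 of \cite{GJ} applies to every nonconstant analytic $v$ and every Diophantine $\omega$. It gives Anderson localization on $\{E\in\Sigma:L(E)>0\}$ for all $\theta$ outside a set of Hausdorff dimension zero.

For (c), $L$ is continuous and $L(x)=0$. After discarding finitely many pairs of intervals, we have $L<\beta(\omega)/4$ on all of them. Gordon's argument \cite{G} then excludes eigenvalues for every $\theta$. Positivity of $L$ on $I_{2n}$ excludes absolutely continuous spectrum there for every $\theta$ \cite{LS}.
\end{proof}

\end{document}
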